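\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{\underline{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Zwh}{\widehat{Z}}
\newcommand{\cJwh}{\widehat{\mathcal J}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\title[Semi-flat Mirror Symmetry and the Nijenhuis Tensor]{Semi-flat Mirror Symmetry and the Courant--Nijenhuis Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ben-Bassat's integrability criterion for semi-flat generalized almost complex structures, and hence of the fact that mirror symmetry preserves their integrability. The criterion asks that certain Courant brackets on the base manifold vanish. We show that these brackets are the values of the Courant--Nijenhuis tensor on flat vertical sections, and that they determine this tensor. One argument covers both flat vector bundles and torus bundles with section, and the brackets in the criterion never have to be expanded.
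\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

According to Strominger, Yau and Zaslow \cite{SYZ}, one passes from a manifold to its mirror by dualizing the fibers of a torus fibration, and in doing so one trades complex geometry for symplectic geometry. Both geometries are instances of the generalized complex structures of Hitchin \cite{Hit} and Gualtieri \cite{Gua}, so it is natural to ask how these behave when the fibers are dualized. Ben-Bassat \cite{BB} answered this question for the structures that he called semi-flat. The aim of this paper is a simpler proof of his main theorem.

Let $Z\to M$ be an $n$-torus bundle over an $n$-manifold, with zero section $s$, and put $V=s^*T_{Z/M}$. The bundle $V$ is flat, and $T_Z$ is canonically the pullback of $V\oplus T_M$. A generalized almost complex structure $\cJ$ on $Z$ is {\em semi-flat} if it is the pullback of a generalized almost complex structure $\cK$ on $V\oplus T_M$ which carries $V\oplus V^\vee$ onto $T_M\oplus T_M^\vee$. After the roles of $V$ and $V^\vee$ are exchanged, $\cK$ also defines a {\em mirror} structure $\cJwh$ on the dual torus bundle $\Zwh$. The statements to be proved are Theorem 1.1 and Corollary 1.2 of \cite{BB}:

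\begin{thm}[see \ref{thm:main}]\label{thm:intro}
Let $\cS$ and $\cS^\vee$ be the sheaves of flat sections of $V$ and $V^\vee$. For a semi-flat structure $\cJ$ to be integrable, it is necessary and sufficient that
\[
\bigl[\cK(\cS\oplus\cS^\vee),\cK(\cS\oplus\cS^\vee)\bigr]=0,
\]
the bracket being the Courant bracket of $M$.
\end{thm}

\begin{cor}[see \ref{cor:mirror}]\label{cor:intro}
If one of $\cJ$ and $\cJwh$ is integrable, then so is the other.
\end{cor}

The idea is to look at the Courant--Nijenhuis tensor
\[
N_\cJ(u,v)=[\cJ u,\cJ v]-\cJ[\cJ u,v]-\cJ[u,\cJ v]-[u,v]
\]
for $u,v$ in $\cS\oplus\cS^\vee$. These values determine $N_\cJ$, because $N_\cJ$ is antilinear with respect to $\cJ$. In the last three terms the bracket is the derivative of a translation invariant section along a translation of the fibers, so it is zero. The remaining term is the bracket in Theorem \ref{thm:intro}.

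The original proof \cite[\S7]{BB} works with the $+i$ eigenbundle of $\cJ$. It writes this bundle as a graph, builds a frame for it from the block entries of $\cK$, and expands the brackets of the frame by Cartan calculus. There are three families of such brackets, and a transversality argument decides when they lie in the eigenbundle. Torus bundles are then reached from vector bundles by passing to a quotient \cite[\S8]{BB}. Our identity \eqref{e:main} carries the same information as the three bracket formulas found there, but it is obtained without these steps. Later, Cavalcanti and Gualtieri \cite[Theorem 3.1]{CG} showed that T-duality is an isomorphism of Courant algebroids, and Baraglia \cite{Bar} extended this to torus bundles with monodromy. Their method uses a Fourier transform of invariant differential forms and gives Corollary \ref{cor:intro} in far greater generality. It compares the two sides of the duality, whereas Theorem \ref{thm:intro} says when either side is integrable.

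The tools we use are well known. Dombrowski \cite{Dom} decided the integrability of the almost complex structure on a tangent bundle by evaluating its Nijenhuis tensor on lifted vector fields. Heuer and Jotz Lean \cite{HJ} use the analogous method for linear generalized complex structures, a class different from the one considered here. The fact that a vector field plus a closed one-form acts, through the Dorfman form of the bracket, as an ordinary Lie derivative is basic to the reduction theory of \cite{BCG}. Our contribution is only the observation that these two ideas make the computation in \cite{BB} unnecessary.

In \S\ref{s:notation} we recall the Courant--Nijenhuis tensor, with proofs of its standard properties, and in \S\ref{s:semiflat} we define semi-flat structures. The theorem is proved in \S\ref{s:integrability} and illustrated in \S\ref{s:example}. No result of the papers just cited is used in the proof.

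\section{Notation and basic definitions}\label{s:notation}

Manifolds and bundles are smooth and real unless we say otherwise, and all sections are local. Our signs agree with those of \cite{BB}. For any vector bundle $A$ we equip $A\oplus A^\vee$ with the pairing
\[
\pair{X+\xi}{Y+\eta}=-\tfrac12\bigl(\xi(Y)+\eta(X)\bigr).
\]
A {\em generalized almost complex structure} on $A$ is an orthogonal automorphism of $A\oplus A^\vee$ whose square is $-1$. Such a structure on a manifold $P$ means one on $T_P$, and we write $\bT_P=T_P\oplus T_P^\vee$.

\subsection{The Courant bracket}

The Courant bracket \cite{Cou} of two sections $a=X+\xi$ and $b=Y+\eta$ of $\bT_P$ is the skew-symmetric expression
\[
[a,b]=[X,Y]+\cL_X\eta-\cL_Y\xi+\tfrac12\,d(\iota_Y\xi-\iota_X\eta).
\]
Put $\cL_Xb=[X,Y]+\cL_X\eta$. Since $\cL_Y\xi=\iota_Yd\xi+d\iota_Y\xi$, the definition can be rewritten as
\begin{equation}\label{e:bracket}
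[a,b]=\cL_Xb-\iota_Yd\xi+d\pair{a}{b}.
\end{equation}
In particular, for a function $f$ we have the Leibniz rule
\begin{equation}\label{e:leibniz}
[a,fb]=f[a,b]+X(f)\,b+\pair{a}{b}\,df.
\end{equation}

\subsection{Integrability}

A generalized almost complex structure $\cJ$ on $P$ is {\em integrable} if the sections of its $+i$ eigenbundle $E\subseteq\bT_P\otimes\bC$ are closed under the Courant bracket. Its {\em Courant--Nijenhuis tensor} is
\begin{equation}\label{e:N}
N_\cJ(a,b)=[\cJ a,\cJ b]-\cJ[\cJ a,b]-\cJ[a,\cJ b]-[a,b].
\end{equation}
The following facts are standard (cf.\ \cite{Cra,Gua}) and hold on any manifold.

\begin{lem}\label{lem:N}
The map $N_\cJ$ is bilinear over $C^\infty_P$ and satisfies
\[
N_\cJ(\cJ a,b)=N_\cJ(a,\cJ b)=-\cJ N_\cJ(a,b).
\]
It vanishes if and only if $\cJ$ is integrable.
\end{lem}

\noindent
{\bf Proof.}
Replace $b$ by $fb$ in \eqref{e:N} and apply \eqref{e:leibniz}. The terms in which a vector field differentiates $f$ cancel in pairs, and the terms containing $df$ cancel because $\cJ$ is orthogonal and skew-adjoint. As $N_\cJ$ is skew-symmetric, it is bilinear. The displayed identities follow from $\cJ^2=-1$. Finally, the sections of $E$ are the $a-i\cJ a$ with $a$ real, and
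\[
[a-i\cJ a,\,b-i\cJ b]=\bigl([a,b]-[\cJ a,\cJ b]\bigr)-i\bigl([\cJ a,b]+[a,\cJ b]\bigr)
\]
is again of this form exactly when $N_\cJ(a,b)=0$. \hfill $\Box$

\section{Semi-flat structures and their mirror partners}\label{s:semiflat}

This section contains the definitions of \cite{BB}, arranged so that vector bundles and torus bundles can be treated together.

\subsection{Flat vector bundles and torus bundles}\label{ss:bundles}

Let $M$ be an $n$-manifold, and let $F$ be $\bR^n$ or $\bR^n/\bZ^n$. Let $p:Z\to M$ be a fiber bundle with local trivializations $p^{-1}(U)\cong U\times F$ whose transition functions are locally constant matrices, in $GL(n,\bR)$ or $GL(n,\bZ)$ respectively. In the first case $Z$ is a vector bundle with a flat connection, trivialized by flat frames. In the second it is a torus bundle with zero section in the sense of \cite[\S8.1]{BB}.

Let $s$ be the zero section, and put
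\[
V=s^*T_{Z/M},\qquad W=V\oplus V^\vee .
\]
The trivializations of $Z$ also trivialize $V$ and $W$. A section of either is {\em flat} if it is locally constant in these trivializations. The sheaf of flat sections of $W$ is $\cS\oplus\cS^\vee$.

Since the transition functions are locally constant, the product decompositions of $T_{U\times F}$ glue to an isomorphism $T_Z=p^*(V\oplus T_M)$. Its horizontal spaces are tangent to the slices $U\times\{y\}$, so this is the splitting by the flat connection which is used in \cite{BB}. It gives an orthogonal decomposition
\[
\bT_Z=p^*W\oplus p^*\bT_M .
\]
We identify sections of $W\oplus\bT_M$ with their pullbacks to $Z$. In coordinates $x_j$ on $U$ and linear coordinates $y_j$ on $F$, these pullbacks look as follows.
\begin{enumerate}[(a)]
\item Their coefficients depend only on $x$, so they are invariant under the translations of $F$.
\item A flat section of $W$ is a constant combination of the $\partial/\partial y_j$ and the $dy_j$. Thus it is the sum of an infinitesimal translation of $F$ and a closed one-form.
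\item A section of $\bT_M$ has the same expression in $x_j$, $\partial/\partial x_j$ and $dx_j$ on $Z$ as on $M$. Thus the Courant bracket of two such sections is the same on $Z$ as on $M$.
\end{enumerate}

\begin{defin}[\cite{BB}]\label{def:semiflat}
A generalized almost complex structure on $Z$ is {\em semi-flat} if it has the form $\cJ=p^*\cK$, where $\cK$ is a generalized almost complex structure on $V\oplus T_M$ with $\cK(W)=\bT_M$.
\end{defin}

\subsection{The mirror transformation}\label{ss:mirror}

The dual bundle $\hat p:\Zwh\to M$ is obtained by replacing each transition matrix by its inverse transpose. This replaces $V$ by $V^\vee$, and $W$ by $V^\vee\oplus V$. We identify the latter with $W$ by exchanging the summands, which respects both the pairing and the flat sections. With this identification, the {\em mirror} of $\cJ=p^*\cK$ is the semi-flat structure $\cJwh=\hat p^*\cK$ on $\Zwh$.

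\section{The integrability criterion}\label{s:integrability}

Let $Z\to M$ be a flat vector bundle or a torus bundle with zero section, as in \S\ref{ss:bundles}. The next theorem contains both Theorem 7.3 and Theorem 8.4 of \cite{BB}.

\begin{thm}\label{thm:main}
Let $\cJ=p^*\cK$ be a semi-flat generalized almost complex structure on $Z$. For all flat sections $u,v$ of $W$ we have
\begin{equation}\label{e:main}
N_\cJ(u,v)=[\cK u,\cK v],
\end{equation}
where the bracket is taken on $M$. The structure $\cJ$ is integrable if and only if all of these brackets vanish.
\end{thm}

\begin{cor}\label{cor:mirror}
The structure $\cJ$ on $Z$ is integrable exactly when its mirror $\cJwh$ on $\Zwh$ is.
\end{cor}

\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Write $u=X+\xi$, and let $b=Y+\eta$ be either $v$ or $\cJ v$. Each of the three terms of
\[
[u,b]=\cL_Xb-\iota_Yd\xi+d\pair{u}{b}
\]
is zero. Indeed, by (a) and (b), $X$ generates translations which preserve $b$, and $\xi$ is closed. Moreover $\pair{u}{v}$ is locally constant, and $\pair{u}{\cJ v}=0$ because $\cK(W)=\bT_M$ is orthogonal to $W$. Hence
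\[
[u,v]=0,\qquad [u,\cJ v]=0,\qquad [\cJ u,v]=-[v,\cJ u]=0 .
\]
Only the first term of \eqref{e:N} is left, and by (c) this gives \eqref{e:main}.

The values of flat sections span $p^*W$, and $\bT_Z=p^*W\oplus\cJ(p^*W)$. So by Lemma \ref{lem:N}, $\cJ$ is integrable if and only if $N_\cJ(u,v)=0$ for all flat $u$ and $v$. \hfill $\Box$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor:mirror}.}
The criterion involves only $\cK$ and the flat sections of $W$. By \S\ref{ss:mirror}, these are the same for $\cJ$ and $\cJwh$. \hfill $\Box$

\begin{rem}
The two further consequences drawn in \cite[\S\S7--8]{BB} follow as they do there. First, if $\cJ$ is integrable, then the complementary maximal isotropic sub-bundles $\cK(V)$ and $\cK(V^\vee)$ of $\bT_M$ have local frames with vanishing brackets. By \eqref{e:leibniz} they are closed under the bracket, so they are transverse Dirac structures. Second, for two semi-flat structures, the conditions that $\cJ$ and $\cJ'$ commute and that $-\cJ\cJ'$ be positive definite involve only $\cK$ and $\cK'$. Hence the mirror of a semi-flat generalized K\"ahler structure is generalized K\"ahler.
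\end{rem}

\begin{rem}
The argument still applies if the equation $\cK(W)=\bT_M$ in Definition \ref{def:semiflat} is weakened to the open condition $\cK(W)\cap W=0$. We still have $\bT_Z=p^*W\oplus\cJ(p^*W)$ and $[u,v]=0$. The last term of \eqref{e:bracket} may now survive, and it gives $[u,\cJ v]=[\cJ u,v]=d\pair{u}{\cJ v}$. Therefore $\cJ=p^*\cK$ is integrable if and only if
\[
[\cJ u,\cJ v]=2\,\cJ\,d\pair{u}{\cJ v}
\]
on $Z$ for all flat sections $u,v$ of $W$.
\end{rem}

\section{An example}\label{s:example}

Suppose that $T_M$ has a flat torsion-free connection, and let $Z$ be its total space. Then $W$ is a second copy of $\bT_M$. In affine coordinates its flat sections are the constant combinations of the $\partial_j=\partial/\partial x_j$ and the $dx_j$. A two-form $B$ on $M$ gives an isometry
\[
e^B:W\to\bT_M,\qquad X+\xi\mapsto X+\xi+\iota_XB .
\]
Let $\cK$ equal $e^B$ on $W$ and $-(e^B)^{-1}$ on $\bT_M$. When $B=0$ we get, up to sign, the canonical complex structure on $Z$, whose mirror is the canonical symplectic structure on the cotangent bundle.

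For general $B$, formula \eqref{e:bracket} shows that the right hand side of \eqref{e:main} is zero whenever $u$ or $v$ is one of the $dx_j$. The remaining values are
\begin{align*}
\bigl[\partial_j+\iota_{\partial_j}B,\ \partial_k+\iota_{\partial_k}B\bigr]
&=\cL_{\partial_j}\iota_{\partial_k}B-\iota_{\partial_k}d\,\iota_{\partial_j}B\\
&=\iota_{\partial_k}\iota_{\partial_j}dB .
\end{align*}
Thus $dB$ determines the Courant--Nijenhuis tensors of both $\cJ$ and $\cJwh$, and these structures are integrable exactly when $B$ is closed. This recovers the condition found in \cite[\S11.2]{BB}.

\begin{thebibliography}{99}

\bibitem{Bar} D.~Baraglia, {\em Topological T-duality for torus bundles with monodromy}, arXiv:1201.1731.

\bibitem{BB} O.~Ben-Bassat, {\em Mirror symmetry and generalized complex manifolds}, arXiv:math/0405303; published in two parts in J. Geom. Phys. {\bf 56} (2006). Section and theorem numbers refer to the arXiv text.

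\bibitem{BCG} H.~Bursztyn, G.~R.~Cavalcanti and M.~Gualtieri, {\em Reduction of Courant algebroids and generalized complex structures}, Adv. Math. {\bf 211} (2007), 726--765.

\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, {\em Generalized complex geometry and T-duality}, arXiv:1106.1747.

\bibitem{Cou} T.~J.~Courant, {\em Dirac manifolds}, Trans. Amer. Math. Soc. {\bf 319} (1990), 631--661.

\bibitem{Cra} M.~Crainic, {\em Generalized complex structures and Lie brackets}, arXiv:math/0412097.

\bibitem{Dom} P.~Dombrowski, {\em On the geometry of the tangent bundle}, J. Reine Angew. Math. {\bf 210} (1962), 73--88.

\bibitem{Gua} M.~Gualtieri, {\em Generalized complex geometry}, Ann. of Math. {\bf 174} (2011), 75--123.

\bibitem{HJ} M.~Heuer and M.~Jotz Lean, {\em Linear generalised complex structures}, arXiv:2011.14652.

\bibitem{Hit} N.~Hitchin, {\em Generalized Calabi--Yau manifolds}, Q. J. Math. {\bf 54} (2003), 281--308.

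\bibitem{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow, {\em Mirror symmetry is T-duality}, Nuclear Phys. B {\bf 479} (1996), 243--259.

\end{thebibliography}

\end{document}
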